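\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal asymptotics and end effects in Maxwell's problem\\ of the thin conducting rod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the capacity of a thin rod with blunt ends to all logarithmic orders. The expansion diverges at an explicit factorial rate, and truncating it near its smallest term gives the best accuracy that is independent of the shape of the ends. The proofs use barriers and a diagonalization of the logarithmic Laplacian on a half-line. We also find the charge density near the ends and junctions of thin wires, and the field at the tip of a thin post.
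\end{abstract}

\section{Introduction}

This paper concerns the electrostatic problem
\begin{equation}\label{P}
\Delta u_K=0\quad\text{in }\R^3\setminus K,\qquad u_K=1\quad\text{on }K,\qquad u_K(x)\to0\quad\text{as }|x|\to\infty,
\end{equation}
for a conductor $K$ of small thickness $\eps$. The solution is the Newtonian potential of the equilibrium charge $\mu_K$, whose total mass is the capacity $\Cp K$. Fix $A\ge1$ and a compact set $\omega\subset\{y\in\R^2:|y|\le A\}$ of logarithmic capacity one, for instance the unit disc. A compact set $K$ is called a \emph{rod} if
\begin{equation}\label{rod}
[A\eps,1-A\eps]\times\eps\omega\ \subset\ K\ \subset\ \big([0,1]\times\eps\omega\big)\cup\overline{B_{A\eps}(0)}\cup\overline{B_{A\eps}(e_1)}.
\end{equation}
This covers solid and hollow cylinders, flat strips, and arbitrary end caps. We put $\Lambda:=\ln(2/\eps)$.

If the charge of a rod is replaced by a line density $\sigma$ on its axis, then \eqref{P} formally becomes
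\begin{equation}\label{line}
2(\Lambda-T)\sigma=1\quad\text{in }(0,1),\qquad Tf(x):=\frac12\int_0^1\frac{f(x)-f(y)}{|x-y|}\,dy-\frac12\ln\big(x(1-x)\big)f(x).
\end{equation}
Here $T=\frac12L_\Delta+\gamma$, where $L_\Delta$ is the Dirichlet logarithmic Laplacian of Chen and Weth \cite{CW} and $\gamma$ is Euler's constant. Expanding in powers of $1/\Lambda$ gives
\begin{equation}\label{series}
\Cp K\sim\frac12\sum_{n\ge0}\frac{m_n}{\Lambda^{n+1}}=\frac1{2\Lambda}\Big(1+\frac1\Lambda+\frac{2-\pi^2/12}{\Lambda^2}+\cdots\Big),\qquad m_n:=\int_0^1T^n1\,dx.
\end{equation}
This derivation has two defects. The eigenvalues of $T$ tend to $+\infty$, so $\Lambda-T$ fails to be invertible for arbitrarily small $\eps$. Moreover, already $T1$ is unbounded at the endpoints.

The problem goes back to Maxwell \cite{Ma}. The terms displayed in \eqref{series} were calculated by Vainshtein \cite{Va}. The distribution of the charge, especially near the ends, was taken up again by Griffiths and Li \cite{GL} and by Jackson \cite{Ja}; see \cite{PG} for curved wires. Rigorous expansions are available for tubes without ends \cite{Fe,MNP} and for bodies that taper like a spheroid \cite[Chapter III]{Il}. For blunt rods the leading term is known; a recent proof with error $O(\Lambda^{-3/2})$ is in \cite[Lemma A.10]{HH}. The work closest to ours is that of Peng and Schnitzer \cite{PS}. Using formal asymptotics, they observed that the expansion of the density breaks down at every distance $\eps^\alpha$, $0<\alpha<1$, from a blunt end, and they identified a square-root-logarithmic scaling of the end effects.

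As far as we know, it has not been proved that \eqref{series} is an asymptotic expansion for a blunt rod. Nor has it been determined whether the series converges, or how accurately it describes the capacity. Our first two results settle these questions. In all statements $\eps$ is sufficiently small.

\begin{theorem}\label{t:cap}
There is $C=C(\omega,A)$ such that every rod $K$ satisfies
\begin{equation}\label{cap}
\Big|\Cp K-\frac12\sum_{0\le n<\Lambda}\frac{m_n}{\Lambda^{n+1}}\Big|\le C\,\frac\eps\Lambda .
\end{equation}
In particular, \eqref{series} is an asymptotic expansion. The remainder is optimal: if $A$ is large, there are two rods whose capacities differ by at least $\eps/\Lambda$.
\end{theorem}

\begin{theorem}\label{t:mom}
The constant function $1$ lies in the domain of every power of $T$, and
\[
m_n=\frac{2e^\gamma}{\pi}\,(n-1)!\,\big(1+O(1/n)\big)\qquad\text{as }n\to\infty.
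\]
Hence the series \eqref{series} diverges for every $\eps$.
\end{theorem}

To control the ends we need a pointwise description of $u_K$, which we prove for any network of wires. A \emph{network} $\Sigma\subset\R^3$ is a finite union of compact embedded $C^2$ arcs that meet only at their endpoints, and that leave each common endpoint in distinct directions. The endpoints are the \emph{vertices}. The \emph{degree} of a vertex is the number of arcs that end there. Let $\delta(x):=\dist(x,\Sigma)$, let $d(x)$ be the distance to the set of vertices, and let $k(x)$ be the degree of a nearest vertex. A compact set $K$ is a \emph{wire along $\Sigma$} if
\begin{equation}\label{wire}
K\subset\{\delta\le A\eps\}\qquad\text{and}\qquad\Cp\big(K\cap\overline{B_{A\eps}(y)}\big)\ge\eps/A\quad\text{for all }y\in\Sigma.
\end{equation}
After enlarging $A$, a rod is a wire along the segment $[0,e_1]$. Put
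\[
\lambda(r):=\ln(e+r/\eps),\qquad q(x):=\frac1{2\Lambda}\Big(\frac{\lambda(d(x))}{\Lambda}\Big)^{\frac{k(x)}2-1}.
\]

\begin{theorem}\label{t:pot}
There is $C=C(\Sigma,A)$ such that every wire $K$ along $\Sigma$ satisfies
\[
\big|1-u_K(x)-2q(x)\lambda(\delta(x))\big|\le Cq(x)\qquad\text{whenever }\delta(x)\le1.
\]
\end{theorem}

It follows that $q$ is the charge per unit length at all scales much larger than $\eps$. Let $\cH$ denote arclength on $\Sigma$.

\begin{corollary}\label{c:charge}
Let $K$ be a wire along $\Sigma$, let $y\in\Sigma$, and let $\eps\le R\le\frac14\min\{d(y),1\}$. If $\phi\in C^2_c(B_R(y))$ and $|D^i\phi|\le R^{-i}$ for $i=0,1,2$, then
\[
\int\phi\,d\mu_K=q(y)\Big(\int\phi\,d\cH+O\big(R/\lambda(R)\big)\Big).
\]
\end{corollary}

Thus, at distance $\eps^\alpha$ from a vertex of degree $k$, the density is asymptotically $(1-\alpha)^{k/2-1}$ times its bulk value. Charge accumulates at free ends, ignores corners, and avoids junctions.

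As a further application, we find the limiting potential at the end of a rod (Theorem~\ref{t:tip}). This applies to a standard model of field emission: a cylindrical post of radius $a$ and height $h$, with a hemispherical cap, standing on a grounded plane in a uniform vertical field. The ratio between the field at the apex and the applied field is the \emph{field enhancement factor}. It is usually described by approximate formulas checked against, or fitted to, numerical data \cite{ADF,ADF2}.

\begin{corollary}\label{c:fef}
There is an absolute constant $\kappa>0$ such that the field enhancement factor equals
\[
\frac{h/a}{\sqrt{\ln(h/a)}}\Big(\kappa+O\Big(\frac1{\ln(h/a)}\Big)\Big)\qquad\text{as }h/a\to\infty.
\]
\end{corollary}

The square root here, and at the free ends in Theorem~\ref{t:pot}, is the scaling predicted in \cite{PS}. For these two statements our contribution is the proof and the error bounds.

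Theorem~\ref{t:pot} is proved by comparison with potentials of explicit line densities. For a free end we use a technique of \cite{HLS}: with a profile of type $|\ln|^{-1/2}$, the two divergent contributions of the kernel $|x-y|^{-1}$ cancel. In our barrier the logarithm is measured from the scale $\eps$, its power depends on the degree of the vertex, and its amplitude is tuned at each vertex. For Theorem~\ref{t:mom} we compare $T$ with the corresponding operator on a half-line, which a Mellin multiplier diagonalizes. Mellin formulas of this kind for stable processes are due to Kuznetsov and Kwa\'snicki \cite{KK}. For Theorem~\ref{t:cap} we solve \eqref{line} below the resonant frequency, as is done for closed curves \cite{MNP}, and insert the solution into two dual variational bounds for the capacity.

We do not compute the term of order $\eps/\Lambda$ in \eqref{cap}. The constant $\kappa$ is characterized by a boundary value problem, and we have no closed form for it.

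Section~\ref{s:bar} contains the barriers and the proof of Theorem~\ref{t:pot}. Theorems~\ref{t:mom} and~\ref{t:cap} are proved in Sections~\ref{s:mel} and~\ref{s:cap}, and the two corollaries in Section~\ref{s:app}. An appendix collects two elementary estimates.

\subsection*{Notation}

We use the kernel $|x-y|^{-1}$, so that a ball of radius $r$ has capacity $r$. The energy of a measure $\mu$ is $I(\mu)$. The function $v_K:=1-u_K$ is subharmonic in $\R^3$, takes values in $[0,1]$, vanishes quasi-everywhere (q.e.) on $K$, and satisfies $\Delta v_K=4\pi\mu_K$. Boundary values are understood q.e., which suffices for the maximum principle for bounded functions. See \cite{La} for these facts.

The Fourier transform is unitary, and functions on an interval are extended by zero. Let $\cL$ be the operator on $\R$ with symbol $\ln(e^\gamma|\xi|)$. By \cite{CW},
\begin{equation}\label{L}
\cL\varphi(x)=\frac12\int_\R\frac{\varphi(x)1_{\{|x-y|<1\}}-\varphi(y)}{|x-y|}\,dy\qquad\text{for }\varphi\in C_c^\infty(\R).
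\end{equation}
The operator $T$ is the self-adjoint operator in $L^2(0,1)$ with quadratic form
\[
\int_\R\ln(e^\gamma|\xi|)|\hat f|^2d\xi=\frac14\int_0^1\!\!\int_0^1\frac{|f(x)-f(y)|^2}{|x-y|}\,dx\,dy-\frac12\int_0^1\ln\big(x(1-x)\big)|f|^2dx.
\]
It is positive and has compact resolvent \cite{CW}. For $f$ in its domain, $Tf=\cL f$ in $(0,1)$ in the sense of distributions. Norms without a subscript are $L^2$ norms or operator norms.

\section{A barrier for thin wires}\label{s:bar}

In this section we prove Theorem~\ref{t:pot}. Write $[r]:=\max\{r,\eps\}$. The assumptions on $\Sigma$ give, for all $r>0$,
\begin{equation}\label{geo}
\cH(B_r(x))\le Cr\quad(x\in\R^3),\qquad\cH(B_r(y))=2r+O\big(r^2/d(y)\big)\quad(y\in\Sigma,\ d(y)>0).
\end{equation}
Fix $r_0\in(0,1)$ such that the balls $B_{2r_0}(p)$ about the vertices $p$ are disjoint. We also require that $\Sigma\cap B_{r_0}(p)$ consists of arcs parametrized by $r=|y-p|$, with $d\cH=(1+O(r))\,dr$ on each.

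For $k\ge1$, let $F_k(t):=t^{k/2}$ for $t\ge1$ and $F_k(t):=1+\frac k2(t-1)$ for $t<1$. The function $f_k:=F_k'/k=\frac12\max\{t,1\}^{k/2-1}$ satisfies
\begin{equation}\label{slow}
F_k(t)=2tf_k(t)\quad(t\ge1),\qquad|f_k(t+t')-f_k(t)|\le C|t'|(1+|t'|)^kf_k(t)\quad(t,t'\in\R).
\end{equation}
Given $\beta\in\R$, put $\Lambda_\beta:=\Lambda+\beta$ and
\[
t(x):=\beta+\ln\frac{[d(x)]}\eps,\qquad\tau(x):=\beta+\ln\frac{[\delta(x)]}\eps\le t(x),\qquad s(x):=\Lambda_\beta^{-k(x)/2}f_{k(x)}(t(x)).
\]

\begin{lemma}\label{l:bar}
There is $C_0=C_0(\Sigma)$ with the following property. For every $\beta\in\R$ and $\eps<\eps_0(\beta,\Sigma)$ there is $w_\beta\in C(\R^3)$, harmonic in $\{\delta>\eps\}$ and tending to $1$ at infinity, such that in $\{\delta\le1\}$
\[
|w_\beta-2s\tau|\le C_0s\quad\text{where }t\ge1,\qquad w_\beta\le s(\tau+C_0)\quad\text{where }t<1.
\]
\end{lemma}

\begin{proof}
We take $\eps$ so small that $|\beta|\le\Lambda/2$. No constant in this proof depends on $\beta$. Partition $\Sigma$ into sets $\Sigma_p$ according to the nearest vertex $p$, and let
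\[
V_p(x):=\int_{\Sigma_p}\frac{s(y)}{[|x-y|]}\,d\cH(y).
\]
Fix a vertex $p$ of degree $k$ and a point $x\in B_{r_0/2}(p)$. Put $r:=[|x-p|]$ and $D:=B_{2r}(p)$. Using \eqref{geo} and \eqref{slow} on dyadic shells about $p$, we find
\begin{equation}\label{shell}
\int_\Sigma s\,d\cH\le\frac C{\Lambda_\beta},\qquad\frac r{\Lambda_\beta}+\frac1r\int_Ds\,d\cH+r\int_{\Sigma_p\setminus D}\frac{s(y)}{|y-p|^2}\,d\cH\le Cs(x).
\end{equation}
Let $b_p:=\Lambda_\beta^{-k/2}(F_k(\beta)-kf_k(\beta))$. For $\eps\le R\le r_0$, integration along the $k$ arcs at $p$ gives
\begin{equation}\label{radial}
b_p+\int_{B_R(p)}\frac{s(y)}{[|y-p|]}\,d\cH=\Lambda_\beta^{-k/2}F_k\Big(\beta+\ln\frac R\eps\Big)+O\Big(\int_{B_R(p)}s\,d\cH\Big).
\end{equation}
With $R=r_0$ this yields $b_p+V_p(p)=1+O(1/\Lambda_\beta)$. For $p'\ne p$, both $V_{p'}$ and $\nabla V_{p'}$ are $O(1/\Lambda_\beta)$ in $B_{r_0/2}(p)$. Hence the linear system
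\[
a_pb_p+\sum_{p'}a_{p'}V_{p'}(p)=1\qquad\text{for every vertex }p
\]
has a solution with $a_p=1+O(1/\Lambda_\beta)$. Define $w_\beta:=1-\sum_pa_pV_p$. For $x$ as above, the system and \eqref{shell} give
\begin{equation}\label{wnear}
w_\beta(x)=a_p\big(b_p+V_p(p)-V_p(x)\big)+O(s(x)).
\end{equation}

By \eqref{shell}, the set $\Sigma_p\setminus D$ contributes $O(s(x))$ to $V_p(p)-V_p(x)$. By \eqref{radial}, the set $D$ contributes $\Lambda_\beta^{-k/2}F_k(t(x))-b_p+O(s(x))$ to $V_p(p)$. In the contribution of $D$ to $V_p(x)$ we may replace $s(y)$ by $s(x)$, at a cost $O(s(x))$. Indeed, $|s(y)-s(x)|\le Cs(x)|x-y|/r$ for $|x-y|\le r/2$, and elsewhere the kernel is at most $2/r$. By Lemma~\ref{a:line}, this contribution is therefore $2s(x)(t(x)-\tau(x))+O(s(x))$. Since $t$ and $\tau$ are $O(\Lambda_\beta)$, the factor $a_p$ in \eqref{wnear} can be absorbed in the error, and
\[
w_\beta=\Lambda_\beta^{-k/2}F_k(t)-2s(t-\tau)+O(s)\qquad\text{in }B_{r_0/2}(p).
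\]
For $t\ge1$ the right-hand side is $2s\tau+O(s)$, by \eqref{slow}. For $t<1$ it is $s\big((k-1)t-(t-\tau)+\tau+O(1)\big)\le s(\tau+C)$.

Now let $d(x)\ge r_0/2$ and $\delta(x)\le1$. In $B_{r_0/4}(x)$, both $s$ and $a_ps$ equal $\frac12\Lambda_\beta^{-1}+O(\Lambda_\beta^{-2})$. Lemma~\ref{a:line} and \eqref{shell} give
\[
w_\beta(x)=1-\frac{\Lambda_\beta-\tau(x)+O(1)}{\Lambda_\beta}=2s(x)\tau(x)+O(s(x)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pot}]
Write $v=v_K$. We claim that $w_{-M}\le v\le w_M$ for a large constant $M=M(\Sigma,A)$.

For large $M$, Lemma~\ref{l:bar} gives $w_{-M}\le0\le v$ in $\{\delta\le2A\eps\}$. The lower bound follows from the maximum principle.

For large $M$, the function $w_M$ is positive in $\{\delta\le1\}$, hence everywhere. Suppose that $\theta:=\sup v/w_M>1$. The quotient is upper semicontinuous and tends to $1$ at infinity, so the supremum is attained. By the strong maximum principle for $v-\theta w_M$, it is attained at a point $x$ with $\delta(x)\le2A\eps$. Put
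\[
E:=K\cap\overline{B_{3A\eps}(x)},\qquad B:=B_{9A\eps}(x),\qquad c:=\frac{\Cp E}{6A\eps},\qquad v^*:=\max_{\overline B}v.
\]
Then $c\ge1/(6A^2)$ by \eqref{wire}. Also $u_E(x)\ge2c$, and $u_E\le c$ on $\partial B$. The maximum principle in $B\setminus E$ gives $v+v^*u_E\le(1+c)v^*$ q.e.\ in $B$. Taking means over small balls, this holds everywhere in $B$. Hence $v(x)\le(1-c)v^*$.

In $\overline B$ the functions $t$ and $\tau$ are at least $M$, and their oscillation is bounded in terms of $A$. So Lemma~\ref{l:bar} gives $\max_{\overline B}w_M\le(1+C/M)w_M(x)$, with $C$ independent of $M$. Thus
\[
\theta w_M(x)=v(x)\le(1-c)(1+C/M)\,\theta w_M(x),
\]
which is false for large $M$. This proves the claim.

Fix $M$ and let $\beta=\pm M$. Wherever $t\ge1$, we have $s=q\,(1+O(1/\lambda(d)))$ and $\tau=\lambda(\delta)+O(1)$, so $w_\beta=2q\lambda(\delta)+O(q)$. The case $t<1$ occurs only for $\beta=-M$. There $\lambda(\delta)$ is bounded, and the required lower bound follows from $v\ge0$.
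\end{proof}

We can now measure the influence of the ends of a rod.

\begin{lemma}\label{l:ends}
The capacities of any two rods differ by at most $C\eps/\Lambda$. If $A$ is large, there are two rods for which the difference is at least $\eps/\Lambda$.
\end{lemma}

\begin{proof}
For $K\subset K'$ we have $\int u_K\,d\mu_{K'}=\Cp K$, and therefore
\begin{equation}\label{recip}
\Cp K'-\Cp K=\int v_K\,d\mu_{K'}=\frac1{4\pi}\int|\nabla(u_{K'}-u_K)|^2dx.
\end{equation}
Let $K$ be the smallest rod and $K'$ any rod. Only points within $2A\eps$ of $\{0,e_1\}$ contribute to the first integral. Within $4A\eps$ of $\{0,e_1\}$, Theorem~\ref{t:pot} gives $v_{K'}\le v_K\le C\Lambda^{-1/2}$. Testing $\Delta v_{K'}=4\pi\mu_{K'}$ with a cutoff function shows that the contributing points carry charge at most $C\eps\Lambda^{-1/2}$. This proves the first assertion.

For the second, take $K=[0,1]\times\eps\omega$ and $K'=K\cup\overline{B_{A\eps}(0)}$. The constant of Theorem~\ref{t:pot} for $K$ depends only on $\omega$. So for large $A$ we have $u_{K'}-u_K=v_K\ge\Lambda^{-1/2}$ on $B_\eps(-(A-1)\eps e_1)$. This ball has capacity $\eps$, and \eqref{recip} concludes the proof.
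\end{proof}

\section{Spectral estimates via the Mellin transform}\label{s:mel}

Let $\fm$ be the spectral measure of $T$ for the vector $1$, so that $m_n=\int t^n\,d\fm$. In this section we find the tail of $\fm$. For integers $a\ge0$ we use the notation
\[
J_0:=(-\infty,1),\qquad J_a:=[a,a+1)\quad(a\ge1),\qquad\rho_a:=e^{-a/2}(1+a)^{-1/2}.
\]

\subsection{The half-line}

For $g\in L^2(0,\infty)$, let $Mg(z):=\int_0^\infty g(x)x^{z-1}dx$ on the line $\re z=\frac12$. For a square integrable function $m$ on this line, let
\[
\cI[m](t):=\frac1{2\pi i}\int_{\re z=1/2}m(z)e^{(z-1/2)t}\,dz,\qquad t\in\R.
\]
Define
\[
Ug:=\cI[S\,Mg],\qquad S(z):=e^{\gamma(1/2-z)}\Big(\frac{\Gamma(1-z)}{\Gamma(z)}\Big)^{1/2}.
\]
Here $S$ is holomorphic off $(-\infty,0]\cup[1,\infty)$ and positive on $(0,1)$. Since $|S|=1$ on $\re z=\frac12$, the map $U:L^2(0,\infty)\to L^2(\R)$ is unitary.

\begin{lemma}\label{l:diag}
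Let $g,h\in L^2(0,\infty)$, where $g$ has bounded support and $\cL g=h$ in $(0,\infty)$ in the sense of distributions. Then $Uh(t)=t\,Ug(t)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(0,\infty)$. For $x>0$, formula \eqref{L} can be written as
\[
\cL\varphi(x)=-\varphi(x)\ln x+\frac12\int_0^\infty\frac{\varphi(x)1_{\{y<2\}}-\varphi(xy)}{|1-y|}\,dy.
\]
Hence $M\cL\varphi=-(M\varphi)'+\Phi\,M\varphi$. By Gauss's integral for $\Psi=\Gamma'/\Gamma$,
\[
\Phi(z)=\frac12\int_0^\infty\frac{1_{\{y<2\}}-y^{-z}}{|1-y|}\,dy=\gamma+\frac{\Psi(z)+\Psi(1-z)}2=-\frac{S'(z)}{S(z)}.
\]
Thus $S\,M\cL\varphi=-(S\,M\varphi)'$, that is, $U\cL\varphi=t\,U\varphi$. It follows that $\langle Uh,U\varphi\rangle=\langle Ug,t\,U\varphi\rangle$.

Acting on $e^{-t/2}\varphi(e^{-t})$, the map $U$ is a unimodular Fourier multiplier whose derivatives grow at most polynomially. It is thus an automorphism of the Schwartz space. So the functions $U\varphi$ are dense in that space, and the lemma follows.
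\end{proof}

Put $\|g\|_*^2:=\int_0^\infty\big(|g|^2+(1+x)^{5/2}|g'|^2\big)dx$.

\begin{lemma}\label{l:half}
(i) For $a\ge0$ we have $\|Ug\|_{L^2(J_a)}\le C\rho_a\|g\|_*$. For $a\ge1$,
\[
\big\|Ug-g(0)e^{\gamma/2}e^{-t/2}(\pi t)^{-1/2}\big\|_{L^2(J_a)}\le Ca^{-1}\rho_a\|g\|_*.
\]
(ii) If $Ug$ vanishes outside $J_b$ and $a>b$, then $\|\hat g\|_{L^2(\{\ln|\xi|\in J_a\})}\le C\rho_{a-b}\|g\|$.
\end{lemma}

\begin{proof}
(i) The case $a=0$ follows from unitarity. We have $Mg(z)=G(z)/z$, where $G(z):=-\int_0^\infty g'(x)x^zdx$ is holomorphic for $-\frac12<\re z<\frac34$ and $G(0)=g(0)$. On closed substrips, $|G|$ and its $L^2$ norms on vertical lines are at most $C\|g\|_*$. By Stirling's formula, $S(z)/z$ is bounded on $-\frac14\le\re z\le\frac12$ away from $0$. Near $0$ we have $S(z)/z=e^{\gamma/2}z^{-1/2}(1+O(z))$. Now apply Lemma~\ref{a:cont} to $m=SG/z$.

(ii) By density we may assume that $h:=Ug$ is smooth and compactly supported. The Fourier transform of $x_+^{-z}$ is $(2\pi)^{-1/2}\Gamma(1-z)(i\xi)^{z-1}$. With the reflection formula for $\Gamma$, this gives $e^{t/2}\hat g(\pm e^t)=\cI[m_\pm](t-b)$, where
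\[
m_\pm(z):=\frac{e^{\gamma(z-1/2)}e^{\pm i\pi(z-1)/2}}{(2\sin\pi z)^{1/2}}\int_{J_b}h(t)e^{(1/2-z)(t-b)}dt.
\]
The first factor is $O(1+|z|^{-1/2})$ on $-\frac14\le\re z\le\frac12$. The integral is at most $C\|h\|$ for $|z|\le\frac14$, and so is its $L^2$ norm on $\re z=-\frac14$. Lemma~\ref{a:cont} applies again.
\end{proof}

\subsection{The interval}

Let $E_b:=1_{J_b}(T)$. Given $\chi\in C_c^\infty([0,1))$, define $X:L^2(0,1)\to L^2(\R)$ by $Xf:=U(\chi f)$.

\begin{lemma}\label{l:block}
We have $\|1_{J_a}XE_b\|\le C\rho_a/|a-b|$ whenever $|a-b|\ge2$. If $\psi\in C^3(\R)$ is supported in an interval of length $4$, then for all $a,b$,
\[
\big\|1_{J_a}\big(\psi(t)X-X\psi(T)\big)E_b\big\|\le C\|\psi\|_{C^3}\,\frac{\rho_a}{1+|a-b|}.
\]
\end{lemma}

\begin{proof}
For $f$ in the domain of $T$, formula \eqref{L} gives
\[
\cL(\chi f)=\chi Tf+\mathcal Rf\quad\text{in }(0,\infty),\qquad\mathcal Rf(x):=\frac12\int_0^1\frac{\chi(x)-\chi(y)}{|x-y|}f(y)\,dy.
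\]
The kernel of $\mathcal R$ is $\operatorname{sgn}(x-y)$ times a smooth function. For large $x$ it is $O(x^{-1})$, and its $x$-derivative is $O(x^{-2})$. Hence $\|\mathcal Rf\|_*\le C\|f\|$. With $Y:=U\mathcal R$, Lemmas~\ref{l:diag} and~\ref{l:half} give
\[
tX-XT=Y,\qquad\|1_{J_a}Y\|\le C\rho_a.
\]
If $\pm(a-b)\ge2$, it follows that
\[
1_{J_a}XE_b=\pm\int_0^\infty e^{\mp yt}\,1_{J_a}YE_b\,e^{\pm yT}dy.
\]
The integrand has norm at most $C\rho_ae^{-y(|a-b|-1)}$. This proves both assertions for $|a-b|\ge2$. Next,
\[
e^{iyt}X-Xe^{iyT}=i\int_0^ye^{i(y-y')t}\,Ye^{iy'T}dy'.
\]
Integrating against $\hat\psi(y)$ and using $\int|y\hat\psi(y)|\,dy\le C\|\psi\|_{C^3}$ proves the second assertion for $|a-b|\le1$.
\end{proof}

\begin{proposition}\label{p:tail}
We have $\|E_b1\|\le C\rho_b$ for all $b$. Moreover, let $n\ge5$ and let $F\in C^3([0,\infty))$ satisfy
\begin{equation}\label{Fhyp}
\|F\|_{C^3([j-1,j+1])}\le C(1+n/j)^3(j+1)^n\qquad\text{for all integers }j\ge1.
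\end{equation}
Then, uniformly in $n$,
\begin{equation}\label{tail}
\int F\,d\fm=\frac{2e^\gamma}\pi\int_1^\infty F(t)\frac{e^{-t}}t\,dt+O\big((n-2)!\big).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\chi\ge0$ with $\chi(x)^2+\chi(1-x)^2=1$ on $[0,1]$; then $\chi(0)=1$. Let $j\ge3$, and let $\psi$ be real, supported in $[j-2,j+2]$, with $\|\psi\|_{C^3}\le C$. The function $\psi(T)1$ is symmetric about $\frac12$. With $D:=\psi(t)X-X\psi(T)$, we therefore have
\begin{equation}\label{sym}
\int\psi^2d\fm=2\|X\psi(T)1\|^2=2\|\psi\,U\chi-D1\|^2.
\end{equation}
The block $1_{J_a}DE_b$ vanishes unless $|a-j|\le2$ or $|b-j|\le2$. Put $\alpha_b:=\|E_b1\|$. Lemma~\ref{l:block} and the bound $\sum_a\rho_a/(1+|a-j|)\le C/j$ give
\begin{equation}\label{D}
\|D1\|\le C\rho_j\sum_b\frac{\alpha_b}{1+|j-b|}+\frac Cj\max_{|b-j|\le2}\alpha_b.
\end{equation}
The sum is bounded, because $\sum\alpha_b^2=1$. Taking $\psi=1$ on $J_j$ and using Lemma~\ref{l:half}(i), we obtain
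\[
\alpha_j\le C\rho_j+\frac Cj\max_{|b-j|\le2}\alpha_b.
\]
For $\theta>0$, let $N_\theta:=\sup_b\alpha_b/(\rho_b+\theta)<\infty$. We use the last inequality for large $j$ and $\alpha_j\le1$ for the remaining $j$. This gives $N_\theta\le C+\frac12N_\theta$, with $C$ independent of $\theta$. Hence $\alpha_b\le C\rho_b$.

Now \eqref{D} improves to $\|D1\|\le C\rho_j/j$. By \eqref{sym} and Lemma~\ref{l:half}(i),
\[
\int\psi^2d\fm=\frac{2e^\gamma}\pi\int\psi^2\,\frac{e^{-t}}t\,dt+O(e^{-j}j^{-2}).
\]
If $\psi$ is supported in $[j-1,j+1]$, the same formula holds with $\psi$ in place of $\psi^2$. To see this, write $4\psi=(\psi+\psi_0)^2-(\psi-\psi_0)^2$ with a cutoff $\psi_0$ equal to $1$ on $[j-1,j+1]$. A partition of unity then bounds the error in \eqref{tail} by
\[
C\sum_{j\ge1}(1+n/j)^3(j+1)^ne^{-j}j^{-2}\le C\big((n-2)!+n^3(n-5)!\big)\le C(n-2)!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mom}]
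The first assertion follows from $\|E_b1\|\le C\rho_b$. The second is \eqref{tail} with $F(t)=t^n$.
\end{proof}

\section{Optimal bounds for the capacity}\label{s:cap}

Fix a smooth function $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,-2]$ and $\vartheta=0$ on $[-1,\infty)$. Our substitute for a solution of \eqref{line}, its residual, and its total charge are
\[
\sigma:=\frac{\vartheta(T-\Lambda)}{2(\Lambda-T)}\,1,\qquad r:=1-\vartheta(T-\Lambda)1,\qquad Q:=\int_0^1\sigma\,dx.
\]
Thus $2(\Lambda-T)\sigma+r=1$ in $(0,1)$. By Proposition~\ref{p:tail},
\begin{equation}\label{res}
\|r\|^2+|\langle\sigma,r\rangle|\le2\,\fm([\Lambda-2,\infty))\le C\eps/\Lambda.
\end{equation}
We need two more facts about $\sigma$. Let $\zeta(\eta):=\min\{|\eta|^{3/2},|\eta|^{1/2}\}$.

\begin{lemma}\label{l:freq}
We have $\int_\R\zeta(\eps\xi)|\hat\sigma(\xi)|^2d\xi\le C\eps/\Lambda$.
\end{lemma}

\begin{proof}
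Put $c_b:=\rho_b/(1+|\Lambda-b|)$, so that $\|E_b\sigma\|\le Cc_b$. This time choose $\chi$ with $\chi(x)+\chi(1-x)=1$ on $[0,1]$. Lemma~\ref{l:block} and the inequality $1+|\Lambda-a|\le(1+|\Lambda-b|)(1+|a-b|)$ give
\[
\|U(\chi\sigma)\|_{L^2(J_a)}\le Cc_a+C\rho_a\sum_b\frac{c_b}{1+|a-b|}\le Cc_a.
\]
The function $\sigma$ is the sum of $\chi\sigma$ and its reflection about $\frac12$. So Lemma~\ref{l:half}(ii) yields
\[
\|\hat\sigma\|_{L^2(\{\ln|\xi|\in J_a\})}\le C\sum_{b\ge a}c_b+C\sum_{b<a}\rho_{a-b}c_b\le C(1+|\Lambda-a|)\rho_a.
\]
In the last step we used $c_b\le(1+|\Lambda-a|)\rho_b/(1+a-b)$ for $b<a$, together with
\[
\sum_{b<a}(1+a-b)^{-3/2}(1+b)^{-1/2}\le C(1+a)^{-1/2}.
\]
The integral in the statement is thus at most
\[
Ce^{-\Lambda}\sum_{a\ge0}e^{-|a-\Lambda|/2}\,\frac{(1+|\Lambda-a|)^2}{1+a}\le C\frac{e^{-\Lambda}}\Lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:sum}
We have $2Q=\sum_{0\le n<\Lambda}m_n\Lambda^{-n-1}+O(\eps/\Lambda)$.
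\end{lemma}

\begin{proof}
Let $N:=\lceil\Lambda\rceil$. Summing the geometric series, we get
\[
\sum_{n<N}\frac{m_n}{\Lambda^{n+1}}-2Q=\int F\,d\fm,\qquad F(t):=\frac{(t/\Lambda)^N-1+\vartheta(t-\Lambda)}{t-\Lambda}.
\]
The numerator is $(t/\Lambda)^N$ for $t\le\Lambda-2$ and $(t/\Lambda)^N-1$ for $t\ge\Lambda-1$. Also, $F$ is bounded in $C^3([\Lambda-2,\Lambda+2])$. Hence $\Lambda^NF$ satisfies \eqref{Fhyp} with $n=N$. By Stirling's formula, $\Lambda^{-N}(N-2)!\le Ce^{-\Lambda}\Lambda^{-3/2}$. With $H(t):=(t/\Lambda)^{N-1}e^{\Lambda-t}$, formula \eqref{tail} therefore gives
\[
\int F\,d\fm=\frac{2e^\gamma}\pi\,\frac{e^{-\Lambda}}\Lambda\Big(\int_{\{t>1,\ |t-\Lambda|>2\}}\frac{H(t)}{t-\Lambda}\,dt+O(1)\Big).
\]
For $|t-\Lambda|\le\sqrt\Lambda$ we have $H(t)=1+O(|t-\Lambda|/\sqrt\Lambda)$. Since $1/(t-\Lambda)$ is odd about $\Lambda$, this range contributes $O(1)$. The rest contributes at most $\Lambda^{-1/2}\int_0^\infty H\,dt=e^\Lambda\Lambda^{1/2-N}(N-1)!\le C$.
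\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cap}]
Let $K^+:=[0,1]\times\eps\omega$ and $K^-:=[\eps,1-\eps]\times\eps\omega$. Both are rods. By Lemmas~\ref{l:ends} and~\ref{l:sum}, estimate \eqref{cap} follows once we show that
\begin{equation}\label{goal}
\Cp K^+\ge Q-C\eps/\Lambda\qquad\text{and}\qquad\Cp K^-\le Q+C\eps/\Lambda.
\end{equation}
Put $\ell(\eta):=2\ln(2e^{-\gamma}/|\eta|)$, so that $\ell(\eps\xi)$ is the symbol of $2(\Lambda-\cL)$. By \eqref{res},
\begin{equation}\label{en}
\int\ell(\eps\xi)|\hat\sigma|^2d\xi=\langle1-r,\sigma\rangle=Q+O(\eps/\Lambda).
\end{equation}
Convolution with $(x^2+y^2)^{-1/2}$ in the variable $x$ has symbol $2\mathrm K_0(|y\xi|)$, where $\mathrm K_0$ is the modified Bessel function. We use the bounds
\begin{equation}\label{bessel}
0\le2\mathrm K_0(\eta)-\ell(\eta)\le C\zeta(\eta)\qquad(\eta>0).
\end{equation}
They follow from the expansion of $\mathrm K_0$ at $0$ and from $0<-\eta\mathrm K_0'(\eta)<1$.

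\emph{Lower bound.} Let $\nu$ be the logarithmic equilibrium measure of $\omega$, so that $\iint\ln|y-y'|\,d\nu\,d\nu=0$. Let $\nu_\eps$ be its image on $\eps\omega$. The signed measure $\sigma\,dx\otimes\nu_\eps$ lives on $K^+$ and has mass $Q$. By \eqref{bessel}, \eqref{en} and Lemma~\ref{l:freq}, its energy is
\[
\int|\hat\sigma(\xi)|^2\iint2\mathrm K_0(\eps|\xi||y-y'|)\,d\nu(y)\,d\nu(y')\,d\xi\le Q+C\eps/\Lambda.
\]
Expanding $I(\mu_{K^+}-\sigma\,dx\otimes\nu_\eps)\ge0$ gives the first inequality in \eqref{goal}.

\emph{Upper bound.} For $\eta\ne0$, let
\[
c(\eta):=\inf\Big\{\frac1{4\pi}\int_{\R^2}\big(|\nabla h|^2+\eta^2h^2\big)\,dy\ :\ h\in C_c^\infty(\R^2),\ h=1\text{ near }\omega\Big\}\le C(1+\eta^2).
\]
By the dual description of the Bessel capacity \cite[Chapter 2]{AH}, $1/c(\eta)$ is the least energy of a probability measure on $\omega$ for the kernel $2\mathrm K_0(|\eta||y-y'|)$. Every such measure has nonnegative logarithmic energy. So \eqref{bessel} gives $c(\eta)\le1/\ell(\eta)$ for $|\eta|\le1$, where $\ell(\eta)\ge\ell(1)>0$.

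Let $\mu:=\mu_{K^-}$, and let $\mu_1$ be its projection on the axis. For $h$ as above and $h_\eps:=h(\cdot/\eps)$, we have $\hat\mu_1(\xi)=\int_{\R^2}\hat\mu(\xi,\xi')\overline{\hat h_\eps(\xi')}\,d\xi'$. We apply the Cauchy--Schwarz inequality in $\xi'$, minimize over $h$, and integrate in $\xi$. The result is
\begin{equation}\label{proj}
\int\frac{|\hat\mu_1(\xi)|^2}{c(\eps\xi)}\,d\xi\le4\pi\iint\frac{|\hat\mu(\xi,\xi')|^2}{\xi^2+|\xi'|^2}\,d\xi'\,d\xi=I(\mu)=\Cp K^-.
\end{equation}
Let $f$ be the convolution of $2(\Lambda-\cL)\sigma+r$ with a standard mollifier supported in $(-\eps,\eps)$. Then $f=1$ on $[\eps,1-\eps]$, and
\[
\hat f(\xi)=\varphi(\eps\xi)\big(\ell(\eps\xi)\hat\sigma(\xi)+\hat r(\xi)\big)
\]
for a fixed Schwartz function $\varphi$ with $|\varphi|\le1$. Since $\Cp K^-=\int f\,d\mu_1$, inequality \eqref{proj} implies $\Cp K^-\le\int c(\eps\xi)|\hat f|^2d\xi$. Finally,
\[
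c(\eps\xi)|\hat f|^2\le\ell(\eps\xi)|\hat\sigma|^2+2\re\big(\hat\sigma\,\overline{\hat r}\big)+C\big(\zeta(\eps\xi)|\hat\sigma|^2+|\hat r|^2\big).
\]
For $|\eps\xi|\le1$ this follows from $c\le1/\ell$. For $|\eps\xi|>1$ it follows from the decay of $\varphi$ and from $1+|\ell|\le C\zeta$. Integrating, and using \eqref{res}, \eqref{en} and Lemma~\ref{l:freq}, we obtain the second inequality in \eqref{goal}.

This proves \eqref{cap}. By Theorem~\ref{t:mom} we have $0\le m_n\le Cn!$, and $n!\Lambda^{-n}$ decreases for $n<\Lambda$. Hence $\sum_{n_0\le n<\Lambda}m_n\Lambda^{-n-1}=O(\Lambda^{-n_0-1})$ for each fixed $n_0$, so \eqref{series} is an asymptotic expansion. The optimality of the remainder was shown in Lemma~\ref{l:ends}.
\end{proof}

\section{Applications}\label{s:app}

\subsection{The charge density on a network of wires}

\begin{proof}[Proof of Corollary~\ref{c:charge}]
Write $q=q(y)$. Let $\nu$ be the convolution of $\cH|_{B_{3R}(y)}$ with a smooth radial mollifier supported in $B_\eps(0)$, and let $g$ be its Newtonian potential. The mollified kernel differs from $[|x|]^{-1}$ only for $|x|<\eps$, and there by $O(1/\eps)$. So Lemma~\ref{a:line} gives
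\[
g=2\lambda(R)-2\lambda(\delta)+O(1)\qquad\text{in }B_{2R}(y).
\]
In this ball $q(x)=q\,(1+O(1/\lambda(d(y))))$. Hence, by Theorem~\ref{t:pot}, the function $z:=v_K+q\,(g-2\lambda(R))$ satisfies
\[
|z|\le Cq,\qquad\Delta z=4\pi(\mu_K-q\nu)\qquad\text{in }B_{2R}(y).
\]
Testing with a cutoff function gives $\mu_K(B_R(y))\le CqR$.

Next we test with $\phi g$. Since $\nu$ has mass at most $CR$, the integrals of $g$, $|\nabla g|$ and $|\Delta g|$ over $B_R(y)$ are $O(R^3)$, $O(R^2)$ and $O(R)$, respectively. Thus $\|\Delta(\phi g)\|_{L^1}\le CR$, and $\int\phi g\,d(\mu_K-q\nu)=O(qR)$. On the supports of $\phi\mu_K$ and $\phi\nu$ we have $g=2\lambda(R)+O(1)$. Therefore
\[
\int\phi\,d(\mu_K-q\nu)=O\big(qR/\lambda(R)\big).
\]
It remains to note that $\int\phi\,d\nu=\int\phi\,d\cH+O(\eps)$ and $\eps\le CR/\lambda(R)$.
\end{proof}

\subsection{The field at the end of a rod}

Let $Z$ be a closed set with $[A,\infty)\times\omega\subset Z\subset([0,\infty)\times\omega)\cup\overline{B_A(0)}$. Let $K_\eps$ be rods that coincide with $\eps Z$ in $B_{1/2}(0)$. For an affine function $f$, let $\Theta_f$ be the potential of the grounded rod in the external potential $f$. That is, $\Theta_f$ is harmonic off $K_\eps$ and vanishes on $K_\eps$, while $\Theta_f-f$ is bounded and tends to $0$ at infinity. In particular $\Theta_1=v_{K_\eps}$.

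\begin{theorem}\label{t:tip}
There is a unique harmonic function $W$ in $\R^3\setminus Z$ that vanishes on $\partial Z$ and satisfies
\begin{equation}\label{W}
W(y)=\frac{\ln\big(e+\dist(y,[0,\infty)e_1)\big)+O(1)}{\sqrt{\ln(e+|y|)}}.
\end{equation}
For each affine $f$, uniformly on bounded subsets of $\R^3\setminus Z$,
\[
\Theta_f(\eps y)=\Lambda^{-1/2}\big(f(0)W(y)+O(1/\Lambda)\big).
\]
\end{theorem}

\begin{proof}
Write $K=K_\eps$ and $v=v_K$. We start with a localization estimate. Let $z$ be harmonic in $B_{3/\Lambda}(0)\setminus K$ and vanish on $K$. We claim that, for each fixed $R$,
\begin{equation}\label{loc}
|z(x)|\le C_R\,\Lambda^{-1/2}\sup|z|\qquad\text{for }|x|\le R\eps.
\end{equation}
Assume $\sup|z|=1$. Consider the cylinder $\{|x_1|<2/\Lambda,\ |x'|<1/\Lambda\}$, where $x=(x_1,x')$, and the harmonic polynomial
\[
P(x):=\Lambda^2\big(x_1^2-\tfrac12|x'|^2+A^2\eps^2\big).
\]
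We have $P\ge0$ on $K$ and $P\ge1$ on the two flat faces. On the lateral face $P\ge-\frac12$, while $v\ge\frac12$ by Theorem~\ref{t:pot}. Hence $|z|\le3v+P$ in the cylinder, and \eqref{loc} follows from Theorem~\ref{t:pot}.

By the same theorem, $W_\eps(y):=\Lambda^{1/2}v(\eps y)$ satisfies \eqref{W} for $|y|\le1/(4\eps)$, uniformly in $\eps$. For $\eps'<\eps$, the difference $W_\eps-W_{\eps'}$ is therefore $O(\Lambda^{-1/2})$ on the sphere $|y|=1/(4\eps)$. By the maximum principle, the same bound holds inside. So $W_\eps$ converges uniformly on bounded sets to a function $W$ with the required properties. Two such functions differ by $o(1)$ at infinity, so they coincide. Applying \eqref{loc} to $(W_\eps-W)(\cdot/\eps)$ gives $W_\eps=W+O(1/\Lambda)$ on bounded sets. This is the case $f=1$.

By linearity it remains to treat the case $f(0)=0$. For every $x$,
\[
\Big|\int\frac{f(y)}{|x-y|}\,d\mu_K(y)-f(x)u_K(x)\Big|\le|\nabla f|\Cp K\le\frac C\Lambda.
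\]
By the maximum principle, $f-\Theta_f$ differs from the potential of $f\mu_K$ by at most $C/\Lambda$. Hence $\Theta_f=fv+O(1/\Lambda)$, which is $O(1/\Lambda)$ in $B_{3/\Lambda}(0)$. Now \eqref{loc} gives $\Theta_f(\eps y)=O(\Lambda^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fef}]
Reflect the post in the plane and divide lengths by $2h$. We obtain a rod with apex at $0$, with $\eps=a/(2h)$ and $Z=\{y:\dist(y,[1,\infty)e_1)\le1\}$. By symmetry, the potential for a unit applied field is $\Theta_f$ with $f=\frac12-x_1$. Since $\partial Z$ is smooth near $0$, Theorem~\ref{t:tip} and the boundary Schauder estimate give
\[
|\nabla\Theta_f(0)|=\frac{|\nabla W(0)|+O(1/\Lambda)}{2\eps\sqrt\Lambda},\qquad\Lambda=\ln(4h/a).
\]
The function $W$ is nonnegative and not identically zero. So $\kappa:=|\nabla W(0)|>0$ by Hopf's lemma.
\end{proof}

\appendix
\section{Two auxiliary estimates}

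\subsection{The potential of arclength}

We use the notation of Section~\ref{s:bar}.

\begin{lemma}\label{a:line}
If $\eps\le R\le[d(x)]$ and $B_R(x)\subset D\subset B_{5R}(x)$, then
\[
\int_D\frac{d\cH(y)}{[|x-y|]}=2\ln_+\frac R{[\delta(x)]}+O(1).
\]
\end{lemma}

\begin{proof}
Put $r:=[\delta(x)]$. If $r\ge R/8$, both sides are bounded, by \eqref{geo}. Otherwise $R\le d(x)$, and a point $y_0\in\Sigma$ nearest to $x$ has $d(y_0)\ge R/2$. By the first bound in \eqref{geo}, we may replace $D$ by $\{2r<|y-y_0|<R/2\}$ at a cost $O(1)$. On this set the kernel is $|y-y_0|^{-1}+O(r|y-y_0|^{-2})$, and the error term again contributes $O(1)$. An integration by parts with the second formula in \eqref{geo} shows that the main term is $2\ln(R/r)+O(1)$.
\end{proof}

\subsection{A contour integral}

\begin{lemma}\label{a:cont}
Let $m$ be holomorphic in a neighborhood of $\{-\frac14\le\re z\le\frac12\}\setminus(-\infty,0]$. Assume that it is square integrable over this set, and continuous up to each side of the slit away from $0$. Assume also that
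\[
\|m\|_{L^2(\{\re z=-1/4\})}\le1\qquad\text{and}\qquad|m(z)|\le|z|^{-1/2}\quad\text{for }|z|\le\tfrac14.
\]
Then $\|\cI[m]\|_{L^2(J_a)}\le C\rho_a$ for $a\ge1$. If in addition $|m(z)-cz^{-1/2}|\le|z|^{1/2}$ for $|z|\le\frac14$, then
\[
\big\|\cI[m]-c\,e^{-t/2}(\pi t)^{-1/2}\big\|_{L^2(J_a)}\le C\rho_a/a.
\]
\end{lemma}

\begin{proof}
We move the contour to the line $\re z=-\frac14$, together with a loop around $[-\frac14,0]$. By square integrability, the horizontal pieces tend to zero along suitable sequences of heights. By Plancherel's theorem, the line contributes $e^{-3t/4}$ times a function of bounded $L^2$ norm. This is $O(\rho_a/a)$ in $L^2(J_a)$. The loop contributes at most
\[
Ce^{-t/2}\int_0^{1/4}y^{-1/2}e^{-yt}dy\le Ce^{-t/2}t^{-1/2}.
\]
Under the additional assumption we have $|c|\le1$, and for $t\ge1$ the loop contributes
\[
\frac{e^{-t/2}}\pi\int_0^{1/4}\big(cy^{-1/2}+O(y^{1/2})\big)e^{-yt}dy=e^{-t/2}\big(c(\pi t)^{-1/2}+O(t^{-3/2})\big).\qedhere
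\]
\end{proof}

\end{document}
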